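\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{obs}[theo]{Observation}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Tur\'an Densities of Hypergraphs with Three Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three edges are the fewest with which an $r$-graph can have positive Tur\'an density, and this density can be anything from a constant to exponentially small in $r$. We estimate it for every non-$r$-partite $r$-graph $F$ with three edges. Let $t$ be the number of vertices of odd degree in $F$, let $d$ be the minimum of $|E\setminus E'|$ over distinct edges, and put $\Lambda=\min\{t+1,\,d\log(2r/d)\}$.
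\begin{itemize}
\item For an absolute constant $c>0$,
$$e^{-6\Lambda}\leq \pi(F)\leq e^{-c\Lambda^{c}},$$
and $\pi(F)=e^{-\Theta(\Lambda)}$ whenever $t=\Omega(r)$. In particular, $\pi(F)$ is bounded away from zero exactly when $t$ is bounded, and it is exponentially small in $r$ exactly when $t$ and $d$ are both linear in $r$.
\item If $t=\Omega(r)$, then $\pi(F)=O(r^{-2})$ unless $F$ is $H^r_3$, the $r$-graph with three edges on $r+1$ vertices. Every $F\neq H^r_3$ with $d=1$ has $\pi(F)=\Theta(r^{-2})$.
\end{itemize}
\end{abstract}

\section{Introduction}
An \emph{$r$-graph} is a family of $r$-element sets, its \emph{edges}. It is \emph{$r$-partite} if its vertices can be split into $r$ classes, each of which meets every edge once. The \emph{density} of an $r$-graph $G$ on $n$ vertices is $|G|/\binom nr$. The \emph{Tur\'an density} $\pi(F)$ is the limit, as $n\to\infty$, of the largest density of an $n$-vertex $r$-graph with no copy of $F$. Logarithms are natural unless a base is shown.

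By a theorem of Erd\H{o}s, $\pi(F)=0$ if and only if $F$ is $r$-partite, see \cite{Keevash}. This covers all $r$-graphs with two edges, so the first case of the hypergraph Tur\'an problem is that of three edges. We call a non-$r$-partite $r$-graph with three edges an \emph{$r$-triangle}. Particular $r$-triangles have been studied for a long time. In this paper we estimate the Tur\'an densities of all of them.

\subsection{The three-edge problem}
Sidorenko~\cite{Sid89} proved that every $r$-triangle has Tur\'an density at most $1/2$. Frankl~\cite{Frankl} showed that equality holds for the \emph{expanded triangle}, whose edges are the pairwise unions of three disjoint sets of size $r/2$, and Keevash and Sudakov~\cite{KS} found the extremal hypergraphs. Hou, Liu, Zhang, Zhao and Zhu~\cite{HLZZZ} proved that there is no other case of equality. For the \emph{generalized triangle}, with edges $\{1,\dots,r\}$, $\{1,\dots,r-1,r+1\}$ and $\{r,\dots,2r-1\}$, Frankl and F\"uredi~\cite{FF89} showed that the density has order $r^{-2}$.

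A third example is $H^r_3$, which has three edges on $r+1$ vertices. Here $\pi(H_3^r)\leq 1/r$. Sidorenko~\cite{Sid24} proved a lower bound of order $r^{-2}$, and Clemen~\cite{Clemen}, whose paper is our starting point, gained a factor $\sqrt{\log r}$. The order is now known: Pikhurko, Yang and Zhu~\cite{PYZ} proved $\pi(H^r_3)\geq(e^{-1}-o(1))/r$, and they report an independent proof of $\pi(H^r_3)=\Theta(1/r)$ by Pickhardt.

We show that two parameters govern the general case. For an $r$-triangle $F$, let $t=t(F)$ be the number of vertices of odd degree, let $d=d(F)$ be the minimum of $|E\setminus E'|$ over distinct edges $E,E'$, and put
$$\Lambda(F)=\min\left\{t+1,\ d\log\frac{2r}{d}\right\}.$$
We always have $t<r$. The expanded triangle is the case $t=0$, while the other two examples have $t=r-2$ and $d=1$.

\begin{theo}\label{main}
There is an absolute constant $c>0$, and for every $\varepsilon>0$ a constant $c_\varepsilon>0$, such that every $r$-triangle $F$ satisfies
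\begin{itemize}
\item[a)] $\pi(F)\geq \exp(-6\Lambda(F))$,
\item[b)] $\pi(F)\leq \exp(-c_\varepsilon\Lambda(F))$ if $t(F)\geq\varepsilon r$,
\item[c)] $\pi(F)\leq \exp(-c\Lambda(F)^c)$.
\end{itemize}
\end{theo}

For a sequence of $r$-triangles with $r\to\infty$, it follows that the Tur\'an density is bounded away from zero if and only if $t$ is bounded. It is $e^{-\Omega(r)}$ if and only if $t$ and $d$ are both $\Omega(r)$. When $t=\Omega(r)$, it is $r^{-O(1)}$ if and only if $d$ is bounded.

We expect that $\pi(F)=e^{-\Theta(\Lambda(F))}$ holds with no assumption on $t$, but we have not proved this. Our proof of c) gives only the exponent $1/812$.

\subsection{\texorpdfstring{The exceptional role of $H^r_3$}{The exceptional role of H3}}
Our second result sharpens Theorem~\ref{main} at the top of the polynomial range.

\begin{theo}\label{second}
Let $F\neq H^r_3$ be an $r$-triangle. If $t(F)\geq\varepsilon r$, then $\pi(F)=O_\varepsilon(r^{-2})$. If $d(F)=1$, then
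$$\frac1{2r^2}\leq\pi(F)\leq\frac{2}{r(r-1)}.$$
\end{theo}

Together with \cite{PYZ}, this gives the order of $\pi(F)$ for every $r$-triangle in which two edges share $r-1$ vertices. We do not improve the constant for $H^r_3$ itself.

\subsection{Tools}
We use four known results. A \emph{slice} is a function of three variables that is a product of a function of one variable and a function of the other two.

\begin{theo}[Tao, see \cite{NS}]\label{slice}
If a function from $X^3$ to a field is nonzero exactly on the diagonal, then it is not a sum of fewer than $|X|$ slices.
\end{theo}

The second is the density increment of Kelley and Meka. We use the form given by Bloom and Sisask~\cite[Section 1, Step 5]{BS}.

\begin{theo}[Kelley, Meka~\cite{KM}]\label{KM}
Let $W$ be a finite vector space over $\F_2$ and let $A,B\subseteq W$ both have density $\alpha>0$. If $x+y=z$ has at most $\alpha^3|W|^2/2$ solutions with $x,y\in A$ and $z\in B$, then $A$ has density at least $1.01\alpha$ in an affine subspace of $W$ of codimension $O(\log^8(2/\alpha))$.
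\end{theo}

The third is Vinogradov's theorem with prescribed proportions. The case $k=3$ is contained in \cite[Corollary 1.7]{GT}, and $k=4$ follows from it and the prime number theorem.

\begin{theo}\label{primes}
Fix $k\in\{3,4\}$ and positive reals $\lambda_1,\dots,\lambda_k$ with sum $1$. Every large integer $s\equiv k\pmod 2$ is a sum of primes $p_1,\dots,p_k$ with $p_i=(\lambda_i+o(1))s$.
\end{theo}

Three sets form a \emph{sunflower} with \emph{kernel} $K$ if every two of them intersect in $K$.

\begin{theo}[Frankl, F\"uredi~\cite{FF87}, see also \cite{BBS}]\label{sunflower}
Fix $s\geq 2$. A $(2s-1)$-graph on $n$ vertices in which no three edges form a sunflower with a kernel of size $s-1$ has $O_s(n^{s-1})$ edges.
\end{theo}

In Section~\ref{sec:lower} we describe the structure of $r$-triangles and prove Theorem~\ref{main} a). Parts b) and c) are proved in Sections~\ref{sec:many} and~\ref{sec:few}, and Theorem~\ref{second} in Section~\ref{sec:second}.

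\section{Structure and constructions}\label{sec:lower}

\subsection{Observations about three edges}
Let $K,X,Y,Z$ be disjoint sets with $|K|=m$ and $|X|=|Y|=|Z|=s$. Denote by $T(s,m)$ the $(2s+m)$-graph with edges $K\cup X\cup Y$, $K\cup X\cup Z$ and $K\cup Y\cup Z$. Thus $T(s,0)$ is the expanded triangle and $T(1,r-2)=H^r_3$. Denote by $F_5^r$ the $r$-graph obtained from $\{123,124,345\}$ by adding the same $r-3$ new vertices to each edge.

We write $F\to F'$ if some map of the vertices takes every edge of $F$ to an edge of $F'$. In this case $\pi(F)\leq\pi(F')$ by supersaturation, see \cite{Keevash}. Likewise, if $F\to F'$ and $F\to F''$, then $\pi(F)$ is at most the Tur\'an density $\pi(\{F',F''\})$ obtained by forbidding both.

Let $F$ be an $r$-graph with edges $E_1,E_2,E_3$. Let $a_i$ count the vertices that lie only in $E_i$, and let $b_i$ count those that lie in both other edges but not in $E_i$. Order the edges so that $a_1\leq a_2\leq a_3$. Since the edges have equal size, $\xi=b_i-a_i$ does not depend on $i$. Counting gives
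\begin{equation}\label{param}
r=t+2\xi\qquad\text{and}\qquad d=|E_1\setminus E_2|=\xi+a_1+a_2.
\end{equation}
In particular, three distinct $r$-sets with no vertex of degree one and $m$ vertices of degree three form a copy of $T((r-m)/2,m)$.

\begin{lemma}\label{hom}
With this notation,
\begin{itemize}
\item[a)] $F$ is an $r$-triangle if and only if $\xi\geq1$,
\item[b)] if $\xi\geq1$ and $0\leq j\leq a_2$, then $F\to T(\xi+j,t-2j)$,
\item[c)] if $\xi=1$ and $F\neq H^r_3$, then $F\to F_5^r$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{fold} identifies a vertex counted by $a_i$ with a vertex counted by $b_i$. It lowers $a_i$ and $b_i$ by one and preserves $\xi$.

If $\xi\leq0$, we can fold until all $b_i$ vanish. The result is a sunflower, so $F$ is $r$-partite. Conversely, if $F$ is $r$-partite, then the degrees in each class sum to three, so $t\geq r$ and $\xi\leq 0$.

For b), identify $j$ vertices of degree one in $E_2$ with $j$ such vertices in $E_3$. This raises $\xi$ by $j$. Then fold until all $a_i$ vanish. For c), note that $a_3\geq1$, and fold until $(a_1,a_2,a_3)=(0,0,1)$.
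\end{proof}

\begin{obs}\label{easy}
Let $s\geq1$ and $r=2s+m$. Then $\pi(T(s,m))\leq\min\{2/3,\,2s/r\}$, and $\pi(T(s,m))\leq\pi(T(s,m'))$ for $0\leq m'\leq m$.
\end{obs}
\begin{proof}
A set of size $r+s$ contains at least $\max\{3,r/s\}$ disjoint $s$-sets, and the complements of any three of them form $T(s,m)$. Averaging gives the first bound. The second follows by passing to the densest link of a set of $m-m'$ vertices.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} a)}{Proof of Theorem 1.1 a)}}
There is one construction for each term in $\Lambda$. The first extends the parity construction in \cite{Frankl}. The second blows up a constant weight code, as Frankl and F\"uredi~\cite{FF89} did for the generalized triangle.

\begin{lemma}\label{lower}
Every $r$-triangle $F$ satisfies
\begin{itemize}
\item[a)] $\pi(F)\geq(2e)^{-(t+1)}$,
\item[b)] $\pi(F)\geq\left(\frac{d}{4r}\right)^{3d}$,
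\item[c)] $\pi(F)\geq \frac1{2r^2}$ if $d=1$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lower} a)]
Let $k=t+1\leq r$. Take disjoint sets $V_1,\dots,V_k$, each holding a $1/(2k)$ fraction of the vertices. The edges are the $r$-sets that meet every $V_i$ in an odd number of vertices. Any three edges have a vertex of odd degree in each $V_i$, so they do not form $F$. The density tends to
$$2^{-k}\sum_{j=0}^k(-1)^j\binom kj\left(1-\frac jk\right)^r.$$
The sum is the probability that a random map $[r]\to[k]$ is onto, which is at least $k!/k^k\geq e^{-k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower} b) and c)]
Let $G$ be an $r$-graph on $[N]$ in which $|E\setminus E'|>d$ for all distinct edges. Replace each vertex by a large class of fixed size, and each edge by all transversals of its classes. In the limit, this blow-up multiplies the density by $\prod_{i<r}(1-i/N)$.

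Suppose that $E_1,E_2,E_3$ form a copy of $F$ in the blow-up. Then $E_1$ and $E_2$ come from the same edge of $G$, so $E_1\triangle E_2$ meets only $d$ classes. But $E_3$ contains $b_1+b_2=d+\xi>d$ vertices of $E_1\triangle E_2$, a contradiction.

For b), take $N=\lceil 2r^2/d\rceil$, so that $2r\leq N\leq3r^2/d$. A greedy choice gives $G$ of density at least $(er/d)^{-d}(eN/d)^{-d}$, and $\prod_{i<r}(1-i/N)\geq e^{-r^2/N}\geq e^{-d/2}$. The bound follows because $3e^{5/2}<4^3$.

For c), take $N=r^2$. Following Graham and Sloane~\cite{GS}, let $G$ be a largest class of $r$-sets with the same sum modulo $N$. Its density is at least $1/N$, and $\prod_{i<r}(1-i/N)\geq1/2$.
\end{proof}

Since $\log(4r/d)\leq2\log(2r/d)$, Lemma~\ref{lower} a) and b) imply Theorem~\ref{main} a).

\section{Many vertices of odd degree}\label{sec:many}
Theorem~\ref{main} b) will follow from the next proposition.

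\begin{prop}\label{many}
For every $\varepsilon>0$ there is $c>0$ such that, for all $s\geq1$ and $m\geq\varepsilon s$,
$$\pi(T(s,m))\leq\exp\bigl(-cs\log(2+m/s)\bigr).$$
\end{prop}

Its proof combines known methods. For prime $s$ we multiply the sunflower tensors of Naslund and Sawin~\cite{NS} by a Frankl--Wilson polynomial~\cite{FW}, an idea that Naslund~\cite{Naslund} used for equilateral triangles. We then pass to all $s$ with the product argument of Frankl and R\"odl~\cite{FR}. Sums of primes play a similar role in the work of Keevash and Long~\cite{KL}.

\subsection{Forcing hypergraphs}
\begin{defn}
A $u$-graph $X$ is \emph{$(s,\theta)$-forcing} if every subgraph of $X$ with more than $\theta|X|$ edges contains $T(s,u-2s)$.
\end{defn}
If such an $X$ exists, then $\pi(T(s,m))\leq\theta$ for all $m\geq u-2s$. This follows by averaging over copies of $X$ and using Observation~\ref{easy}.

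\begin{lemma}\label{prime}
Let $p$ be an odd prime.
\begin{itemize}
\item[a)] For every integer $q\geq2^{36}$, some $(2p-1)(q-1)$-graph with $q^{2p-1}$ edges is $(p,q^{-p/6})$-forcing.
\item[b)] Let $1\leq h\leq p$ and $u=2p+h$. The complete $u$-graph on $2u$ vertices is $(p,6\sqrt u\,e^{-h^2/(9u)})$-forcing.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{prime} a)]
Let $k=2p-1$. A word $x\in[q]^k$ gives the edge obtained from $[k]\times[q]$ by deleting all $(i,x_i)$. Three such edges have no vertex of degree one exactly when the three words are, in each coordinate, all equal or all distinct. With square brackets denoting indicators, define over $\F_p$
$$\Phi(x,y,z)=\Biggl(1-\Bigl(k-\sum_{i=1}^k[x_i=y_i]\Bigr)^{p-1}\Biggr)\prod_{i=1}^k\bigl(1-[x_i=y_i]-[x_i=z_i]-[y_i=z_i]\bigr).$$
The product is nonzero exactly when there is no vertex of degree one. The first factor is nonzero exactly when $x$ and $y$ differ in $0$ or $p$ coordinates. So if $\cA$ is a set of words whose edges contain no $T(p,k(q-1)-2p)$, then on $\cA^3$ the function $\Phi$ is nonzero exactly on the diagonal.

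The first factor is a linear combination of products $\prod_{i\in J}[x_i=y_i]$ with $|J|\leq p-1$. Expanding $\Phi$ gives at most $2^k4^k$ terms. In each term, every coordinate outside $J$ involves at most two of the three words, and there are at least $p$ such coordinates. Hence the term depends on at most $k-p/3$ letters of one of the words, and is a sum of at most $q^{k-p/3}$ slices. By Theorem~\ref{slice}, $|\cA|\leq 8^kq^{k-p/3}\leq q^{k-p/6}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{prime} b)]
Identify edges with their indicator vectors, and define over $\F_p$
$$\Phi(x,y,z)=\bigl(1-(u-\langle x,y\rangle)^{p-1}\bigr)\prod_{i=1}^{2u}(x_i+y_i+z_i-1).$$
If the product is nonzero, then either $x=y=z$, or the edges form $T(j,u-2j)$ with $j=u-\langle x,y\rangle<2p$. So if $\cA$ has no $T(p,h)$, then on $\cA^3$ the function $\Phi$ is nonzero exactly on the diagonal.

The degree of $\Phi$ is at most $3u-h$. After making $\Phi$ multilinear, every monomial has degree at most $u-h/3$ in one of $x,y,z$. Theorem~\ref{slice} and Hoeffding's inequality give
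$$|\cA|\leq3\sum_{i\leq u-h/3}\binom{2u}{i}\leq3\cdot4^ue^{-h^2/(9u)}.$$
It remains to use $\binom{2u}u\geq4^u/(2\sqrt u)$.
\end{proof}

For hypergraphs on disjoint vertex sets, let $X_1\times X_2=\{E\cup E':E\in X_1,\ E'\in X_2\}$.

\begin{lemma}\label{product}
If $X_i$ is $(s_i,\theta_i)$-forcing for $i=1,2$, then $X_1\times X_2$ is $(s_1+s_2,\ \theta_1+|X_1|^3\theta_2)$-forcing.
\end{lemma}
\begin{proof}
Let $X_i$ have uniformity $2s_i+m_i$, and let $G\subseteq X_1\times X_2$ have no $T(s_1+s_2,m_1+m_2)$. Call $E'\in X_2$ \emph{heavy} if $\{E\in X_1:E\cup E'\in G\}$ has more than $\theta_1|X_1|$ members, and in that case choose a copy of $T(s_1,m_1)$ among them. The heavy edges that receive the same copy contain no $T(s_2,m_2)$. So there are at most $|X_1|^3\theta_2|X_2|$ heavy edges, and the lemma follows.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} b)}{Proof of Theorem 1.1 b)}}
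\begin{proof}[Proof of Proposition~\ref{many}]
Let $\mu=m/s$ and $\ell=\log(2+\mu)$. All constants in this proof depend only on $\varepsilon$. For every large prime $p$ there is a $(p,e^{-c_1p\ell})$-forcing hypergraph $X_p$ of uniformity at most $(2+\mu)p$ with at most $e^{C_1p\ell}$ edges. Indeed, if $\mu\geq2^{37}$, use Lemma~\ref{prime} a) with $q=\lfloor\mu/2\rfloor$. Otherwise $\log 2\leq\ell\leq 26$, and we use Lemma~\ref{prime} b) with $h=\lfloor\min\{\varepsilon,1\}p\rfloor$.

Suppose that $s\geq s_0$, where $s_0$ is a large constant. By Theorem~\ref{primes}, $s$ is a sum of three or four primes $p_i\geq c_2s$ with
$$p_1+\dots+p_{i-1}\leq\frac{c_1}{6C_1}\,p_i\qquad\text{for all }i.$$
The product of the $X_{p_i}$ has uniformity at most $2s+m$. Repeated use of Lemma~\ref{product} gives
$$\pi(T(s,m))\leq\sum_i\exp\bigl(3C_1(p_1+\dots+p_{i-1})\ell-c_1p_i\ell\bigr)\leq4e^{-c_1c_2s\ell/2}\leq e^{-c_1c_2s\ell/4}.$$
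If $s<s_0$, then Observation~\ref{easy} gives $\pi(T(s,m))\leq\min\{2/3,2e^{-\ell}\}\leq e^{-\ell/4}\leq e^{-s\ell/(4s_0)}$.
\end{proof}

Now let $F$ be an $r$-triangle with $t\geq\varepsilon r$. Put $s=\xi+\lfloor a_2/2\rfloor$ and $m=r-2s$. By Lemma~\ref{hom} b), $F\to T(s,m)$. Since $t\geq2a_2$, we have $m\geq t/2\geq\varepsilon s$. By \eqref{param}, $d/4\leq s\leq d$, and therefore $r/s\geq\max\{2,r/d\}\geq\sqrt{2r/d}$. Proposition~\ref{many} yields
$$\pi(F)\leq\exp\left(-cs\log\frac rs\right)\leq\exp\left(-\frac c8\,d\log\frac{2r}d\right),$$
which proves Theorem~\ref{main} b).

\section{Few vertices of odd degree}\label{sec:few}
The bound in Lemma~\ref{prime} b) is trivial when $h\leq\sqrt u$, so hypergraphs close to the expanded triangle need a different argument. In this section we prove the following.

\begin{prop}\label{few}
There is an absolute constant $c>0$ such that $\pi(T(s,m))\leq\exp(-cm^{1/812})$ for all $1\leq m\leq s$.
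\end{prop}

We identify subsets of $[n]$ with vectors in $\F_2^n$. A copy of $T(s,m)$ consists of three sets $I+x$, $I+y$, $I+z$, where $x,y,z$ are disjoint from $I$ and $x+y+z=0$. It is not enough to find three sets with a small sum, because every element of the sum has to lie in all three. We therefore run a density increment on affine subspaces of a special form.

\subsection{Cells}
\begin{defn}
A \emph{$(k,z)$-cell} is a set $I+W\subseteq\F_2^n$ of the following kind. There is a set $Z\supseteq I$ of at most $z$ \emph{frozen} coordinates, and $W$ consists of the vectors that vanish on $Z$ and satisfy a system of at most $k$ further homogeneous linear equations.
\end{defn}

The next lemma passes from an arbitrary affine subspace to a cell with almost no loss of density and no new equations. Its first step, the removal of codewords of low weight, resembles an argument from code sparsification~\cite{KPS}.

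\begin{lemma}\label{cell}
Let $k\geq1$, $0<\eta<1$ and $j=2k+2+\lceil\log_2(1/\eta)\rceil$. Suppose that $\cA$ has density $\alpha$ in an affine subspace $R\subseteq\F_2^n$ of codimension at most $k$. Then $R$ contains a $(k,2k^2j)$-cell in which $\cA$ has density at least $\alpha-\eta$.
\end{lemma}
\begin{proof}
Take a system of at most $k$ equations defining $R$, and restrict its row space to the coordinates not yet frozen. As long as this space has a nonzero vector of weight less than $kj$, freeze the support of that vector. Each step lowers the dimension, so at most $k^2j$ coordinates are frozen. Fix their values so that the density of $\cA$ is still at least $\alpha$.

From now on we work on the other coordinates. There we have an affine subspace $R'=\{x:Hx=\sigma\}$, where $H$ has $h\leq k$ independent rows and every nonzero vector of its row space has weight at least $kj$. If $h=0$, we already have a cell, so let $h\geq1$. The columns of $H$ still span $\F_2^h$ after fewer than $kj$ of them are deleted. Hence we can greedily choose $j$ disjoint bases among the columns. Let $B$ be the set of indices in the first $j-1$ bases.

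Choose $x\in R'$ and $J\subseteq B$ uniformly and independently, and let $\mathcal E$ be the event $H(x\cap J)=\sigma$. The columns outside $B$ span $\F_2^h$, so $x\cap B$ is a uniform subset of $B$. Every nonzero vector of the row space has at least $j-1$ nonzero entries in $B$. Thus the columns indexed by $x\cap B$ fail to span with probability at most $\rho=2^{h-j+1}$. For each $x$ for which they do span, $\mathbb P(\mathcal E\mid x)=2^{-h}$. It follows that
$$\mathbb P(x\in\cA\mid\mathcal E)\geq\frac{2^{-h}(\alpha-\rho)}{2^{-h}+\rho}\geq\alpha-2^{h+1}\rho\geq\alpha-\eta.$$
The event $\mathcal E$ is determined by $J$ and $I=x\cap J$. Given values of $J$ and $I$ for which it holds, $x$ is uniform on
$$\{y:\ y\cap J=I,\ H(y\setminus J)=0\}.$$
So $\cA$ has density at least $\alpha-\eta$ in one of these sets. Together with the values fixed earlier, this set is a cell with at most $k^2j+kj$ frozen coordinates.
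\end{proof}

\begin{lemma}\label{cube}
There is an absolute constant $C\geq1$ with the following property. Let $\cA\subseteq\F_2^n$ have density at least $\delta$, and let $D=C\log^{28}(2/\delta)$. Then there is a cell $I+W$ with $|I|\leq\operatorname{codim}W\leq D$ such that, for every $w\in W$, at least $2^{-D}4^n$ triples $(x,y,z)\in W^3$ satisfy
$$x+y+z=w\qquad\text{and}\qquad I+x,\ I+y,\ I+z\in\cA.$$
\end{lemma}
\begin{proof}
Let $L=\log(2/\delta)$, and start with the cell $\F_2^n$. Suppose that $\cA$ has density $\alpha\geq\delta$ in the current $(k,z)$-cell $I+W$, and put $A=\{x\in W:I+x\in\cA\}$. We stop if every $w\in W$ has more than $\alpha^3|W|^2/2$ triples.

Otherwise, apply Theorem~\ref{KM} to $A$ and $A+w$, where $w$ has too few triples. We get an affine subspace of $I+W$ in which $\cA$ has density at least $1.01\alpha$. It is defined by $k+O(L^8)$ equations in the unfrozen coordinates. Apply Lemma~\ref{cell} on those coordinates with $\eta=\delta/200$. This gives a new cell with density at least $1.005\alpha$.

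The process stops after $O(L)$ steps. Throughout, there are $O(L^9)$ equations, so each step freezes $O(L^{27})$ coordinates. The final cell has codimension $O(L^{28})$, and $\delta^3|W|^2/2\geq2^{-D}4^n$ if $C$ is large.
\end{proof}

\subsection{Prescribing the size of the intersection}
Lemma~\ref{cube} produces triples with a small common intersection, but we need the intersection to have size exactly $m$. A second difficulty is that a layer occupies only an $O(n^{-1/2})$ fraction of $\F_2^n$. When $m$ is large compared with a power of $\log r$, this loss is harmless and Proposition~\ref{many} corrects the size.

\begin{lemma}\label{largem}
Let $1\leq m\leq s$ and $r=2s+m$. Then $\log\bigl(8r/\pi(T(s,m))\bigr)=\Omega(m^{1/29})$.
\end{lemma}
\begin{proof}
Put $\delta=\pi(T(s,m))$ and $D=C\log^{28}(8\sqrt r/\delta)$. It suffices to prove $D\log r=\Omega(m)$, so we may assume $D\leq m/2$.

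Let $G$ be a $T(s,m)$-free $r$-graph of density at least $\delta$ on $N$ vertices, where $N$ is large. Let $u=r-2m$ and $n=2u$. Choose a set $U$ of $n$ vertices such that $G$ contains at least a $\delta$ fraction of the $r$-sets with exactly $u$ vertices in $U$. For a $2m$-set $Y$ disjoint from $U$, let $\cA_Y=\{X\subseteq U:X\cup Y\in G\}$. For at least a $\delta/2$ fraction of the sets $Y$,
$$|\cA_Y|\geq\frac\delta2\binom{2u}{u}\geq\frac{\delta}{4\sqrt r}\,2^n.$$

Call an ordered triple of $u$-subsets of $U$ \emph{good} if it has no vertex of degree one and at most $D$ vertices of degree three. By Lemma~\ref{cube} with $w=0$, each of the large families $\cA_Y$ contains at least $2^{-D}4^n$ good triples. A good triple is determined by its first two sets and its common intersection, so there are at most $(n+1)^D4^n$ of them. Hence one good triple $(X_1,X_2,X_3)$ lies in $\cA_Y$ for all $Y$ in a $2m$-graph $G'$ of density at least
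$$\frac\delta2(2n+2)^{-D}\geq\frac\delta2(4r)^{-D}.$$

Let $m_1=|X_1\cap X_2\cap X_3|\leq m/2$, and note that $m_1\equiv u\equiv m\pmod2$. Put $s_2=(m+m_1)/2$ and $m_2=m-m_1$. If $Y_1,Y_2,Y_3$ formed a copy of $T(s_2,m_2)$ in $G'$, then the sets $X_i\cup Y_i$ would form $T(s,m)$ in $G$. So $G'$ has no such copy. We have $s_2\geq m/2$ and $m_2\geq s_2/2$. Letting $N\to\infty$ and using Proposition~\ref{many}, we get $(\delta/2)(4r)^{-D}\leq e^{-\Omega(m)}$. Since $\log(2/\delta)\leq D$, this gives $D\log r=\Omega(m)$.
\end{proof}

When $m$ is small, we cannot afford any loss that depends on $r$. We then replace a subset of the middle layer by a bounded function on $\F_2^n$, following the transference method of Green~\cite{Green}. We write $\chi_S(x)=(-1)^{|S\cap x|}$, $\widehat f(S)=\E f\chi_S$ and $\|\widehat f\|_3^3=\sum_S|\widehat f(S)|^3$.

\begin{lemma}\label{model}
Let $n=2r$ be large. Let $\nu:\F_2^n\to\mathbb R$ equal $2^n/\binom nr$ on sets of size $r$ and $0$ elsewhere, and let $0\leq f\leq\nu$. There is a subspace $\Gamma\subseteq\F_2^n$ of dimension at most $n^{1/4}$, containing $[n]$, such that $g=\sum_{S\in\Gamma}\widehat f(S)\chi_S$ satisfies
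$$0\leq g\leq3,\qquad\|\widehat g\|_3\leq\|\widehat f\|_3=O(1),\qquad\|\widehat f-\widehat g\|_3=O(n^{-1/30}).$$
\end{lemma}
\begin{proof}
The number $\binom n{|S|}\widehat\nu(S)$ is the coefficient of $z^{|S|}$ in $(1-z^2)^r$. So $\widehat\nu(S)=0$ if $|S|$ is odd. If $\min\{|S|,n-|S|\}=2j$, then
\begin{equation}\label{kraw}
|\widehat\nu(S)|=\prod_{i=0}^{j-1}\frac{2i+1}{n-2i-1}\leq\left(\frac{2j}{r}\right)^j,
\end{equation}
and the product decreases with $j$.

We first count the large coefficients of $f$. The terms of the Fourier expansion of $\nu$ with $|S|\in\{0,2,n-2,n\}$ add up to
$$\nu_0=\bigl(1+(-1)^r\chi_{[n]}\bigr)\Bigl(1-\frac1{n-1}\sum_{|S|=2}\chi_S\Bigr).$$
Since $\sum_{|S|=2}\chi_S\geq-n/2$, we have $\nu_0\leq4$. By \eqref{kraw}, all coefficients of $\nu-\nu_0$ have absolute value at most $4/n^2$. Suppose that $M$ sets $S$ satisfy $|\widehat f(S)|\geq\lambda$, and let $\phi$ be the sum of $\operatorname{sign}(\widehat f(S))\chi_S$ over these sets. As $\E f\leq1$, the Cauchy--Schwarz inequality gives
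$$\lambda^2M^2\leq(\E f\phi)^2\leq\E\nu\phi^2\leq4M+4M^2/n^2.$$
Thus $M\leq8/\lambda^2$ whenever $\lambda\geq3/n$. Also $\sum_S\widehat f(S)^2\leq\max\nu\leq2\sqrt r$, so the coefficients below $3/n$ contribute $O(n^{-1/2})$ to $\|\widehat f\|_3^3$. Summing the others over dyadic ranges, we obtain
$$\sum_{S:\,|\widehat f(S)|\leq\lambda}|\widehat f(S)|^3=O(\lambda+n^{-1/2}).$$
Let $\Gamma$ be spanned by $[n]$ and all $S$ with $|\widehat f(S)|\geq n^{-1/10}$. Its dimension $k$ is at most $8n^{1/5}+1\leq n^{1/4}$. The two norm estimates follow by taking $\lambda=1$ and $\lambda=n^{-1/10}$.

The function $g$ is the average of $f$ over the cosets of $\Gamma^\perp$. Therefore $0\leq g\leq\sum_{S\in\Gamma}|\widehat\nu(S)|$. There are $k$ coordinates whose values determine a member of $\Gamma$, so at most $2(k+1)^{2j}$ members have $\min\{|S|,n-|S|\}=2j$. Treating $j=0$, $1\leq j\leq k$ and $j>k$ separately in \eqref{kraw}, we get
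\[
\sum_{S\in\Gamma}|\widehat\nu(S)|\leq2+2\sum_{j=1}^k\left(\frac{2k(k+1)^2}{r}\right)^j+2^k\left(\frac{2k}r\right)^k\leq3.\qedhere
\]
\end{proof}

\begin{lemma}\label{smallm}
Let $r=2s+m$ be large and $1\leq m\leq\frac1{200}\log_2r$. Then $\log\bigl(12/\pi(T(s,m))\bigr)=\Omega(m^{1/28})$.
\end{lemma}
\begin{proof}
Let $G$ be a $T(s,m)$-free $r$-graph on $n=2r$ vertices with density $\delta\geq\pi(T(s,m))$. Put $D=C\log^{28}(12/\delta)$. We assume $D\leq m/4$ and derive a contradiction.

Apply Lemma~\ref{model} to $f=\nu\cdot1_G$. Since $\E g=\delta$ and $g\leq3$, the set $\cA=\{x:g(x)\geq\delta/2\}$ has density at least $\delta/6$. Let $I+W$ be the cell that Lemma~\ref{cube} gives for $\cA$. Because $[n]\in\Gamma$, the size of every member of $\cA$ has the same parity as $r$. Three members of $\cA$ sum to $I$, so $|I|\equiv r\equiv m\pmod2$.

We now enlarge $I$ to a set of size $m$. Call a coordinate \emph{bad} if it lies in $I$ or in a member of $\Gamma$ of size at most $m$. These members of $\Gamma$ are spanned by at most $n^{1/4}$ of them, so at most $m+mn^{1/4}$ coordinates are bad. The unit vectors fall into at most $2^D\leq n^{1/200}$ cosets of $W$. Hence we can choose $(m-|I|)/2$ disjoint pairs of coordinates that are not bad, with each pair belonging to $W$. Let $P\in W$ be their union, and let $J=I\cup P$.

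For a function $h$ on $\F_2^n$, define
$$Q(h)=\E_{x,y\subseteq[n]\setminus J}\ h(J+x)\,h(J+y)\,h(J+x+y).$$
Since $|J|=m$ and $G$ has no $T(s,m)$, we have $Q(f)=0$.

The projection of $\Gamma^\perp$ to $\F_2^J$ is the orthogonal complement of $\{S\in\Gamma:S\subseteq J\}$, and no such $S$ meets $P$. So for each $i\in P$ there is $v_i\in\Gamma^\perp$ with $v_i\cap J=\{i\}$. The function $g$ is invariant under adding $v_i$. Take $x$ uniform among the subsets of $[n]\setminus I$, and add to it all $v_i$ with $i\in P\setminus x$. The result is $P+x'$, with $x'$ uniform among the subsets of $[n]\setminus J$. Doing the same to an independent $y$ shows that
$$Q(g)=\E_{x,y\subseteq[n]\setminus I}\ g(I+x)\,g(I+y)\,g(I+x+y+P).$$
Lemma~\ref{cube} with $w=P$ now gives $Q(g)\geq2^{-D}(\delta/2)^3\geq2^{-2D}\geq2^{-m}$.

On the other hand, Fourier inversion on the subsets of $[n]\setminus J$ gives
$$Q(h)=\sum_{S\subseteq[n]\setminus J}\Bigl(\sum_{J'\subseteq J}(-1)^{|J'|}\,\widehat h(S\cup J')\Bigr)^3.$$
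The sequence of inner sums has $\ell^3$ norm at most $2^m\|\widehat h\|_3$. By H\"older's inequality and Lemma~\ref{model},
$$|Q(f)-Q(g)|\leq3\cdot8^m\|\widehat f-\widehat g\|_3\|\widehat f\|_3^2=O(8^mn^{-1/30}).$$
Hence $n^{1/30}=O(16^m)=O(n^{1/50})$, which is false for large $n$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} c)}{Proof of Theorem 1.1 c)}}
\begin{proof}[Proof of Proposition~\ref{few}]
Write $\delta=\pi(T(s,m))$ and $r=2s+m\leq3s$. Since $\delta\leq2/3$, we may assume that $m$ is large. By Lemma~\ref{largem}, either $\log(1/\delta)=\Omega(m^{1/29})$, and we are done, or $\log r=\Omega(m^{1/29})$. In the second case,
$$m'=\min\left\{m,\left\lfloor\tfrac1{200}\log_2(2s)\right\rfloor\right\}=\Omega(m^{1/29}).$$
Observation~\ref{easy} gives $\delta\leq\pi(T(s,m'))$. Applying Lemma~\ref{smallm} to $T(s,m')$, we get $\log(12/\delta)=\Omega(m^{1/812})$.
\end{proof}

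Let $F$ be an $r$-triangle. If $t\geq r/3$, then c) follows from b), because $\Lambda(F)\geq\log2$. Otherwise $t\leq\xi$ by \eqref{param}, and $F\to T(\xi,t)$ by Lemma~\ref{hom} b). Proposition~\ref{few}, or Observation~\ref{easy} if $t=0$, gives
$$\log\frac1{\pi(F)}=\Omega\bigl((t+1)^{1/812}\bigr)=\Omega\bigl(\Lambda(F)^{1/812}\bigr).$$
All three parts of Theorem~\ref{main} are now proved.

\section{\texorpdfstring{The exceptional role of $H^r_3$}{The exceptional role of H3}}\label{sec:second}

\subsection{Special pairs}
\begin{lemma}\label{special}
For $r\geq3$, we have $\pi(\{H^r_3,F_5^r\})\leq1/\binom r2$.
\end{lemma}
\begin{proof}
Let $G$ be an $r$-graph on $N$ vertices that contains neither hypergraph. Call a pair $\{u,v\}$ in an $r$-set $S$ \emph{special} if $S-u+z$ and $S-v+z$ are both edges for some $z\notin S$.

No $r$-set has two special pairs. Indeed, a second pair would give an edge $S-u'+z'$ with $u'\notin\{u,v\}$. If $z'=z$, the three edges form $H^r_3$. If $z'\neq z$, then deleting their common part leaves $\{u',z,v\}$, $\{u',z,u\}$ and $\{u,v,z'\}$, so they form $F_5^r$.

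Now consider the link graph of an $(r-2)$-set $R$, and let $e_R$ be its number of edges. If $u$ and $v$ have a common neighbor in this graph, then $\{u,v\}$ is special in $R+u+v$. A non-isolated vertex $u$ has a common neighbor with at least $\max_{z\sim u}\deg z-1$ other vertices. Summing over such $u$,
$$\sum_u\max_{z\sim u}\deg z\geq\sum_u\frac1{\deg u}\sum_{z\sim u}\deg z=\sum_{uz\text{ an edge}}\left(\frac{\deg z}{\deg u}+\frac{\deg u}{\deg z}\right)\geq2e_R.$$
So at least $e_R-N/2$ pairs have a common neighbor. Summing over $R$ gives $\binom r2|G|-O(N^{r-1})\leq\binom Nr$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{second}}{Proof of Theorem 1.2}}
Let $F\neq H^r_3$ be an $r$-triangle. Suppose first that $\xi=1$. By Lemma~\ref{hom}, $F\to H^r_3$ and $F\to F_5^r$, so Lemma~\ref{special} gives $\pi(F)\leq2/(r(r-1))$. By \eqref{param}, this includes the case $d=1$, for which the lower bound is Lemma~\ref{lower} c).

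Suppose next that $\xi\geq2$ and $t\geq\varepsilon r$. Since $F\to T(\xi,t)$, Proposition~\ref{many} gives $\pi(F)\leq\exp(-c\xi\log(r/\xi))$, where $c$ depends only on $\varepsilon$. Let $s_0=\lceil2/c\rceil$. The function $\xi\log(r/\xi)$ is concave, so this bound is $O_\varepsilon(r^{-2})$ throughout the range $s_0\leq\xi\leq r/2$.

Finally, let $2\leq\xi<s_0$. Take a $T(\xi,t)$-free $r$-graph on $r+2\xi-1$ vertices. The complements of its edges have size $2\xi-1$, and no three of them form a sunflower with a kernel of size $\xi-1$. By Theorem~\ref{sunflower}, the density is $O_\varepsilon(r^{-\xi})$. Hence $\pi(F)=O_\varepsilon(r^{-2})$ in this case too, and Theorem~\ref{second} follows.

\end{document}
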